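\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\bbox{\hfill\quad\rule[-1.5pt]{4pt}{9.5pt}\bigbreak}
\newcommand\vare{\varepsilon}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Homogeneous submatrices and forbidden acyclic matrices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $c>0$, and a $0/1$-matrix $H$ whose associated bipartite graph is a forest.
Scott, Seymour and Spirkl showed that if an $n\times n$ $0/1$-matrix and its
complement both avoid $H$, then it has a constant submatrix with
$\Omega(n^{1-c})$ rows and $\Omega(n)$ columns, or the other way round.

We give a short proof, by an induction that removes one leaf at a time. It also
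gives more: one may decide in advance which of the two dimensions is to be
linear. In addition we shorten the proof of their other main bound, which
depends on the radius of the excluded tree, keeping its constants.
\end{abstract}

\section{Introduction}

Take the rows and columns of a $0/1$-matrix as vertices, and join a row to a
column when their common entry is $1$. The result is an {\em ordered bigraph}: a
finite bipartite graph $G$ with specified sides $V_1(G)$ and $V_2(G)$, each
linearly ordered. We keep the words {\em row} and {\em column} for the members of
$V_1(G)$ and $V_2(G)$ respectively. We say that $G$ {\em contains} $H$ if the
matrix of $H$ is a submatrix of that of $G$; so the copy of $H$ must be induced,
and must respect sides and orders. Exchanging $0$ and $1$ in the matrix gives the
{\em bicomplement}. Sets $Z_1\subseteq V_1(G)$ and $Z_2\subseteq V_2(G)$ are
{\em anticomplete} if they index an all-$0$ submatrix, and form a {\em pure pair}
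if they index an all-$0$ or all-$1$ submatrix. We always assume that $G$ has at
least one row and at least one column.

How large a pure pair can we force by excluding a forest? When the forest is
excluded in every order, Scott, Seymour and Spirkl~\cite{pure4} showed that both
sets can be linear:

\begin{thm}\label{unordered}
Let $T$ be a forest with a specified bipartition. For some $\vare>0$, every
ordered bigraph $G$ that contains no ordering of $T$ or of its bicomplement has a
pure pair with $|Z_i|\ge\vare|V_i(G)|$ for $i=1,2$.
\end{thm}

Kor\'andi, Pach and Tomon~\cite{kpt} suggested that excluding a single order is
enough:

\begin{thm}\label{conj}
{\bf Conjecture:} Let $T$ be an ordered forest bigraph. For some $\vare>0$, every
ordered bigraph with $n$ rows and $n$ columns that contains neither $T$ nor its
bicomplement has a pure pair with $|Z_1|,|Z_2|\ge\vare n$.
\end{thm}

They obtained linear or almost linear bounds for forests with two rows. Scott,
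Seymour and Spirkl~\cite{pure7} then proved a bound of $n^{1-o(1)}$ for all
forests. The problem reduces to the case when $T$ is a tree and $G$ is sparse, and
for that case they gave two theorems (1.9 and 1.10 of~\cite{pure7}). The first has
an explicit error term:

\begin{thm}\label{radius}
Let $T$ be an ordered tree bigraph with $t\ge2$ vertices and radius $r$, and let
$n=t^{K^r}$, where $K>0$. Suppose that $G$ does not contain $T$, has at least $n$
vertices on each side, and has maximum degree at most $n/(4t^2)$. Then $G$ has an
anticomplete pair with $|Z_1|,|Z_2|\ge nt^{-5K^{r-1}}$.
\end{thm}

The second, whose proof is the longer, makes one of the sets linear:

\begin{thm}\label{linear}
For every ordered tree bigraph $T$ and every $c>0$, the following holds for some
$\vare>0$. Suppose that $G$ has $n_1$ rows, each of degree less than $\vare n_2$,
and $n_2$ columns, each of degree less than $\vare n_1$, and does not contain $T$.
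Then $G$ has an anticomplete pair with $|Z_1|\ge\vare n_1^{1-c}$ and
$|Z_2|\ge\vare n_2$, or one with $|Z_1|\ge\vare n_1$ and $|Z_2|\ge\vare n_2^{1-c}$.
\end{thm}

Our main purpose is a short proof of \ref{linear}. We will show that its first
outcome can always be achieved, and that only the rows need a degree bound, one
that does not depend on $c$:

\begin{thm}\label{main}
For every ordered tree bigraph $T$ with $t\ge2$ vertices and every $c>0$, the
following holds for some $\vare>0$. If $G$ does not contain $T$, and each row of
$G$ has degree at most $16^{-t}|V_2(G)|$, then $G$ has an anticomplete pair with
$|Z_1|\ge\vare|V_1(G)|^{1-c}$ and $|Z_2|\ge\vare|V_2(G)|$.
\end{thm}

This implies the next two statements, which strengthen 1.13 and 1.14
of~\cite{pure7} by prescribing the linear side. (To make the other side linear,
transpose $G$ and $T$.)

\begin{thm}\label{dense}
For every ordered forest bigraph $T$ and all $c,\tau>0$, the following holds for
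some $\delta>0$. If $G$ does not contain $T$, and has at most
$(1-\tau)|V_1(G)||V_2(G)|$ edges, then $G$ has an anticomplete pair with
$|Z_1|\ge\delta|V_1(G)|^{1-c}$ and $|Z_2|\ge\delta|V_2(G)|$.
\end{thm}

\begin{thm}\label{pure}
For every ordered forest bigraph $T$ and every $c>0$, the following holds for some
$\delta>0$. If $G$ contains neither $T$ nor its bicomplement, then $G$ has a pure
pair with $|Z_1|\ge\delta|V_1(G)|^{1-c}$ and $|Z_2|\ge\delta|V_2(G)|$.
\end{thm}

The proof of \ref{linear} in~\cite{pure7} takes three sections. It works with a
long sequence of blocks, and builds all trees of a given radius simultaneously;
each time the radius grows, the degrees between blocks are regularized again and
Ramsey's theorem is applied. Our proof has one block for each vertex of $T$,
regularizes once, and does not use Ramsey's theorem.

Two ingredients are taken from~\cite{pure7}: an extremal choice of a sparse pair
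(Sections 3 and 4 there), and the use of a small set of candidates for a leaf, that
covers part of one block and misses much of the others (Section 5 there, in an
argument that descends from~\cite{pure6}). Our version of the second is also close
to a step in recent work of Tomon~\cite{tomon}, who finds almost linear
anticomplete pairs under a different hypothesis, that induced $C_4$-free subgraphs
have bounded average degree. He too samples from one side, discards the neighbours
of the sample in a sparse auxiliary graph on that side, and combines this with a
density decrement. What seems to be new here is to treat the two kinds of leaves
differently. Only column leaves are sampled; row leaves are absorbed into the
auxiliary graph, and so the blocks of columns stay linear throughout.

We deduce \ref{dense} and \ref{pure} in section 2, and prove \ref{main} in
section 3. So that both main theorems of~\cite{pure7} are covered, we prove
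\ref{radius} in section 4; that proof is a condensed form of the original one, and
we claim no new method for it. No earlier theorem is assumed.

\section{Reducing to the sparse case}

We need a one-sided form of 2.3 of~\cite{pure7}. Its proof has two standard parts:
passing to a pair with no large, very dense part (compare~\cite{holes,pure4}), and
the greedy embedding of Erd\H{o}s, Hajnal and Pach~\cite{ehp}.

\begin{thm}\label{reduce}
For every ordered bigraph $H$ and all $\eta,\tau>0$, the following holds for some
$\delta>0$. If $G$ does not contain $H$, and has at most $(1-\tau)|V_1(G)||V_2(G)|$
edges, then there are sets $X$ of at least $\delta|V_1(G)|$ rows and $Y$ of at least
$\delta|V_2(G)|$ columns, such that each row in $X$ has at most $\eta|Y|$ neighbours
in $Y$.
\end{thm}
\Proof
We may assume that $2\eta\le\tau\le1$ and, by enlarging $H$, that $H$ has $h\ge1$
rows and $h$ columns. Let $\gamma=\eta^h/(32h^3)$ and $\delta=4\gamma\tau^{1/\gamma}$.
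Write $f(X,Y)$ for the number of nonadjacent pairs in $X\times Y$, and choose
nonempty $A\subseteq V_1(G)$ and $B\subseteq V_2(G)$ maximizing
$f(A,B)/(|A||B|)^{1-\gamma}$. Comparison with $(V_1(G),V_2(G))$ gives
$$\frac{f(A,B)}{|A||B|}\left(\frac{|A|}{|V_1(G)|}\right)^{\gamma}
\left(\frac{|B|}{|V_2(G)|}\right)^{\gamma}\ge\tau,$$
so each of these three factors is at least $\tau$. Call a pair $X\subseteq A$,
$Y\subseteq B$ {\em large} if $|X||Y|\ge4\gamma|A||B|$. Every large pair has the
sizes required by the theorem.

\claim{1}{$f(X,Y)\ge\eta|X||Y|$ for every large pair $X,Y$.}
By the choice of $A,B$, a product set that makes up a fraction $q$ of $A\times B$
includes at most a fraction $q^{1-\gamma}\le(1-\gamma)q+\gamma\le q+\gamma$ of its
nonadjacent pairs. The complement of $X\times Y$ in $A\times B$ is the disjoint
union of two product sets, and so
$$f(X,Y)\ge\left(\frac{|X||Y|}{|A||B|}-2\gamma\right)f(A,B)\ge\frac{\tau}{2}|X||Y|.$$
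This proves (1).

\medskip
If $|A|<h$, then a single row with at least $\tau|B|$ non-neighbours in $B$, together
with those non-neighbours, is a large anticomplete pair. The case $|B|<h$ is
similar. Otherwise, split each of $A,B$ into $h$ intervals, each holding at least a
fraction $1/(2h)$ of its vertices, and name them $B_v\;(v\in V(H))$ following the
sides and orders of $H$.

Take the rows $u$ of $H$ in turn. For each, look for a vertex in $B_u$ with at least
$\eta|B_v|$ neighbours and at least $\eta|B_v|$ non-neighbours in $B_v$, for every
column $v$ of $H$. Then shrink each such $B_v$ to the neighbours of this vertex if
$uv\in E(H)$, and to its non-neighbours if not. Since $G$ does not contain $H$, the
search fails for some $u$. Hence there are $X\subseteq B_u$ with $|X|\ge|A|/(4h^2)$,
and a current set $Y=B_v$ with $|Y|\ge\eta^h|B|/(2h)$, such that either all rows in
$X$ have fewer than $\eta|Y|$ neighbours in $Y$, or they all have fewer than
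$\eta|Y|$ non-neighbours in $Y$. The pair $X,Y$ is large, so (1) excludes the second
alternative. This proves \ref{reduce}.~\bbox

\noindent{\bf Proof of \ref{dense} and \ref{pure}, assuming \ref{main}.}\ \
Add to $T$ a new row and a new column, adjacent to each other, and attach each
component of $T$ to one of them by a single edge. This gives an ordered tree bigraph
$T'$ containing $T$, with $t\ge2$ vertices say. For \ref{dense}, we may assume that
$c<1$; apply \ref{reduce} with $H=T'$ and $\eta=16^{-t}$, and then apply \ref{main}
to $T'$ and $G[X\cup Y]$. For \ref{pure}, apply \ref{dense} with $\tau=1/2$ to the
sparser of $G$ and its bicomplement.~\bbox

\section{Proof of the main theorem}

Here is the idea. Each vertex of $T$ has a block of candidates, and we strip off the
leaves of $T$ one by one. When the leaf is a column, we commit to a small set $D$ of
candidates for it. In the block of its neighbour we keep the rows with a neighbour in
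$D$, and in the other blocks we keep the vertices compatible with all of $D$. One
block of rows shrinks by a small power of $|V_1(G)|$, which we can afford. We cannot
afford this for a block of columns, so when the leaf is a row we do something else.
Each candidate $z$ for its neighbour selects its own copy of the leaf, and we record
that if $z$ is eventually used, then the other columns adjacent to that copy are
forbidden.

Let us recall the statement of \ref{main}.

\begin{thm}\label{main2}
For every ordered tree bigraph $T$ with $t\ge2$ vertices and every $c>0$, the
following holds for some $\vare>0$. If $G$ does not contain $T$, and each row of
$G$ has degree at most $16^{-t}|V_2(G)|$, then $G$ has an anticomplete pair with
$|Z_1|\ge\vare|V_1(G)|^{1-c}$ and $|Z_2|\ge\vare|V_2(G)|$.
\end{thm}
\Proof
Let $\mu=4^{-t}$, $M=\lceil2/c\rceil$, $J=(M+2)^t$ and $\vare=\mu^{6J}$. Given $G$,
let $n_i=|V_i(G)|$ and $\theta=\mu^3n_1^{-1/(MJ)}$. Let $j\in\{0,\ldots,2J\}$ be
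the largest integer for which there are $A\subseteq V_1(G)$ and $B\subseteq V_2(G)$
such that
\begin{itemize}
\item $|A|\ge\theta^jn_1$ and $|B|\ge\mu^jn_2$; and
\item each row in $A$ has at most $\rho|B|$ neighbours in $B$, where
$\rho=\mu^2\theta^{Mj}$.
\end{itemize}
(The degree hypothesis shows that $j=0$ qualifies.) Then
$|A|\ge\theta^{2J}n_1\ge\vare n_1^{1-c}$ and $|B|\ge2\vare n_2$. So we are done unless
more than half of the columns in $B$ have a neighbour in $A$. We assume that they do,
and will find a copy of $T$.

Counting edges gives $\rho|A|>1/2$; and $\rho|B|\ge1$ since there is an edge. Hence
$|A|,|B|\ge t$, because $\rho\le16^{-t}$; and $j<J$, because $\theta^{MJ}\le1/n_1$.

\claim{1}{Let $k\in\{1,\ldots,J\}$, and let $X\subseteq A$ and $Y\subseteq B$ with
$|X|\ge2\theta^k|A|$ and $|Y|\ge\mu|B|$. Then at least half of the rows in $X$ have
more than $\rho\theta^{Mk}|Y|$ neighbours in $Y$.}
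If not, the remaining rows of $X$, together with $Y$, show that $j$ could be replaced
by $j+k$. This proves (1).

\claim{2}{Let $S$ be a subtree of $T$ with $t-i\ge1$ vertices, and let $k=(M+2)^i$.
Suppose that we are given pairwise disjoint ``blocks'' $B_v\;(v\in V(S))$, and sets
$F(z)\subseteq B\;(z\in B)$, such that
\begin{itemize}
\item $B_v\subseteq A$ and $|B_v|\ge2\theta^k|A|$ for each row $v$ of $S$;
\item $B_v\subseteq B$ and $|B_v|\ge2^{t-i}\mu|B|$ for each column $v$ of $S$; and
\item $|F(z)|\le i\rho|B|$ for each $z\in B$.
\end{itemize}
Then there are $y_v\in B_v\;(v\in V(S))$ such that $v\mapsto y_v$ is an isomorphism
from $S$ to an induced subgraph of $G$, and $y_w\notin F(y_v)$ for all distinct
columns $v,w$ of $S$.}
We use induction on $|V(S)|$. The blocks are nonempty, so the claim holds when
$|V(S)|=1$. Otherwise let $v$ be a leaf of $S$, with neighbour $u$. Deleting $v$
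increases $i$ by one. So we can still apply the inductive hypothesis to $S-v$ if we
keep at least half of each block of columns, keep at least a fraction
$\theta^{(M+1)k}\;(\le1/2)$ of each block of rows, and add at most $\rho|B|$ columns
to each set $F(z)$.

Suppose first that $v$ is a row. By (1), fewer than $\mu|B|\le|B_u|/2$ columns in
$B_u$ have no neighbour in $B_v$; remove them from $B_u$. For each remaining
$z\in B_u$, select a neighbour $x(z)\in B_v$, and add to $F(z)$ all the neighbours of
$x(z)$ in $B$. Apply the inductive hypothesis, and put $y_v=x(y_u)$. Then $y_v$ is
adjacent to $y_u$, and to no other $y_w$, since all its neighbours in $B$ lie in the
enlarged set $F(y_u)$. So the claim holds.

Now suppose that $v$ is a column. For $w\in V(S)\setminus\{u,v\}$, say that
$z\in B_v$ and $y\in B_w$ {\em conflict} if they are adjacent, or if $w$ is a column
and $y\in F(z)$ or $z\in F(y)$. There are at most $\rho|B||B_w|$ conflicting pairs in
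$B_v\times B_w$ if $w$ is a row, and at most $t\rho|B|(|B_v|+|B_w|)$ if $w$ is a
column. Blocks of columns have size at least $2\mu|B|$, so in both cases at most a
fraction $t\rho/\mu$ of the pairs conflict. Define the {\em weight} of $z\in B_v$ to
be the sum, over all $w\in V(S)\setminus\{u,v\}$, of the fraction of $B_w$ that
conflicts with $z$. The average weight is at most $t^2\rho/\mu\le\rho/(4\mu^2)$,
since $4t^2\le4^t$. Hence the set $Y$ of columns in $B_v$ with weight at most
$\rho/(2\mu^2)$ satisfies $|Y|\ge|B_v|/2\ge\mu|B|$.

Let $s=\lfloor\mu^2/\rho\rfloor$, so that $\mu^2/2\le s\rho\le\mu^2$, and let $D$ be
the set of outcomes of $s$ independent uniform choices from $Y$. Put
$p=\rho\theta^{Mk}$, and note that $sp\le1$. By (1), for at least half of the rows in
$B_u$, the probability of having a neighbour in $D$ is at least $1-(1-p)^s\ge sp/2$.
Thus we can fix $D$ such that the fraction of $B_u$ with a neighbour in $D$ is at
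least
$$sp/4\ge\mu^2\theta^{Mk}/8\ge\theta^{(M+1)k}.$$
Keep only these rows in $B_u$. From each $B_w$ with $w\ne u,v$, remove the vertices
that conflict with a member of $D$. At least half of $B_w$ survives, because $D$ has
total weight at most $s\rho/(2\mu^2)\le1/2$. Apply the inductive hypothesis, and let
$y_v$ be a neighbour of $y_u$ in $D$. Since $y_v$ conflicts with no $y_w$ with
$w\ne u,v$, the claim holds again. This proves (2).

\medskip
Since $|A|,|B|\ge t$, we can split $A$ and $B$ into intervals $B_v\;(v\in V(T))$,
following the sides and orders of $T$, each holding at least a fraction
$1/(2t)\ge2^t\mu\ge2\theta$ of the vertices of $A$ or $B$ respectively. By (2), with
$S=T$ and every $F(z)$ empty, $G$ contains $T$, a contradiction. This proves
\ref{main2}.~\bbox

\section{The bound in terms of the radius}

It remains to prove \ref{radius}. We follow the plan of Section 3 of~\cite{pure7}:
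pass to an extremal sparse pair, clean the blocks, and embed $T$ level by level. The
saving comes from letting the extremal parameter range all the way to the target
size. The root, the last level, and trees of radius one then need no separate
arguments.

\begin{thm}\label{radius2}
Let $T$ be an ordered tree bigraph with $t\ge2$ vertices and radius $r$, and let
$n=t^{K^r}$, where $K>0$. Suppose that $G$ does not contain $T$, has at least $n$
vertices on each side, and has maximum degree at most $n/(4t^2)$. Then $G$ has an
anticomplete pair with $|Z_1|,|Z_2|\ge nt^{-5K^{r-1}}$.
\end{thm}
\Proof
Suppose there is no such pair. Then $G$ has an edge, and so $t\ge3$. Some row and
column are nonadjacent, so $nt^{-5K^{r-1}}>1$, that is, $K>5$. Let $x$ be the largest
real number in $[0,5K^{r-1}]$ such that some induced subgraph $G'$ has at least
$m=nt^{-x}$ vertices on each side, and maximum degree at most $d=nt^{-Kx}/(4t^2)$.
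(The numbers that qualify form a closed set containing $0$.) From now on we work in
$G'$. By our supposition $G'$ has an edge, so $1\le d\le m/(4t^2)$, and hence
$x<K^{r-1}$. For $0\le s\le r$, let
$$a_s=mt^{1-4K^s}\quad\mbox{and}\quad p_s=dt^{5-4K^s}.$$
Thus $a_s\le m/t^3$, $p_0=td$, and $a_s/p_s=m/(dt^4)$.

\claim{1}{Let $0\le s<r$, and let $X,Y$ lie on opposite sides of $G'$, with
$|Y|\ge m/(4t)$. If each vertex in $X$ has at most $p_{s+1}$ neighbours in $Y$, then
$|X|<a_s$.}
If not, we may assume that $|X|=\lceil a_s\rceil$. At most $|X|-1<a_s$ vertices in $Y$
have more than $p_{s+1}$ neighbours in $X$. Since $|Y|\ge2m/t^3\ge2a_s$, deleting them
from $G'[X\cup Y]$ leaves at least $a_s$ vertices on each side, and maximum degree at
most $p_{s+1}$. Put $y=4K^s-1$. Then $a_s=mt^{-y}$, and $p_{s+1}\le dt^{-Ky}$, and
$x<x+y\le5K^{r-1}$, contrary to the choice of $x$. This proves (1).

\medskip
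Root $T$ so that every vertex has depth at most $r$. Each side of $T$ has at most
$t-1$ vertices, and $m\ge t^2$; so we can split the sides of $G'$ into intervals
$B_v\;(v\in V(T))$ of size at least $m/t$, following the sides and orders of $T$.

\claim{2}{There are sets $C_u\subseteq B_u\;(u\in V(T))$, each of size at least
$3m/(4t)$, with the following property. If $u$ has depth $s$, $v$ is a child of $u$,
and $W$ is a set of at most $(t-1)d$ vertices, then fewer than $p_s/t$ vertices in
$C_u$ have at most $p_{s+1}$ neighbours in $C_v\setminus W$.}
We define $C_u$ after defining $C_v$ for all children $v$ of $u$. For each child $v$,
call $X\subseteq B_u$ {\em $v$-poor} if $|X|\ge p_s/t$ and, for some set $W_X$ of at
most $(t-1)d$ vertices, each vertex in $X$ has at most $p_{s+1}$ neighbours in
$C_v\setminus W_X$. Take a maximal family of pairwise disjoint $v$-poor sets, and
suppose that its union has size at least $a_s$. Then so does the union of a subfamily
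with at most $1+ta_s/p_s$ members. The sets $W_X$ for this subfamily have total size
at most
$$(t-1)d+(t-1)m/t^3\le m/(4t)+m/(4t),$$
so at least $m/(4t)$ vertices of $C_v$ lie outside all of them, contrary to (1). Thus
the union of the family has size less than $a_s$. Obtain $C_u$ from $B_u$ by deleting
these unions, one for each child $v$. We delete at most $(t-1)m/t^3\le m/(4t)$
vertices, and for each child $v$, no $v$-poor set remains. This proves (2).

\medskip
For $s=0,\ldots,r$ we will find a vertex $y_w\in C_w$ for each $w$ of depth less than
$s$, and a set $P_u\subseteq C_u$ with $|P_u|\ge p_s$ for each $u$ of depth $s$, such
that every choice of vertices $y_u\in P_u$ completes an induced copy of the part of
$T$ with depth at most $s$. For the root $u$ we take $P_u=C_u$, which has size at least
$3m/(4t)\ge p_0$.

Given these for some $s<r$, choose the vertices $y_u\in P_u$ independently and
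uniformly. Let $v$ have depth $s+1$ and parent $u$. Let $W$ be the union of the
neighbourhoods of the vertices $y_w$ with $w\ne u$ of depth at most $s$, and let $P_v$
be the set of neighbours of $y_u$ in $C_v\setminus W$. Since $|W|\le(t-1)d$ and $W$ is
independent of $y_u$, it follows from (2) that $|P_v|\le p_{s+1}$ with probability
less than $1/t$. So for some choice of the vertices $y_u$, every $P_v$ has size more
than $p_{s+1}$. The sets $P_v$ all lie on the same side of $G'$, so there are no edges
between them, and the step is complete.

When $s=r$ we obtain a copy of $T$ with $y_v\in B_v$ for all $v$, and so $G$ contains
$T$, a contradiction. This proves \ref{radius2}.~\bbox

\end{document}
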